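# Mean densities of rectifiable random closed sets: exact criteria and almost everywhere convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Capasso and Villa gave a sufficient condition for the normalized hitting probabilities of a rectifiable random closed set to converge weakly to its mean Hausdorff measure. They asked about convergence almost everywhere. We give necessary and sufficient conditions for weak convergence, for $L^1_{\rm loc}$ convergence and for almost everywhere convergence. We then show that their original hypothesis already implies almost everywhere convergence, with no further assumption on the law of the set. The same hypothesis yields Matheron's specific area almost everywhere. An example shows that our criteria are strictly weaker than their hypothesis, and that $L^1$ convergence is compatible with divergence at every point of a cube.

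## 1. Setting and previous results

Fix integers $0\le n<d$ and put $q=d-n$. We write $|A|$ for Lebesgue measure and $b_k$ for the volume of the unit ball of $\mathbb R^k$. The closed and open balls are $B(x,r)$ and $U(x,r)$, and $S_r$ is the closed $r$-neighbourhood of $S$. "A.e. $x$" refers to Lebesgue measure. Limits in $r$ are taken as $r\downarrow0$.

We keep the standing assumptions of [ACV] throughout:

> $\Theta$ is an almost surely countably $\mathcal H^n$-rectifiable random closed set in $\mathbb R^d$, and the random measure $\mu=\mathcal H^n|_\Theta$ has a locally finite mean $\Lambda=\mathbb E\mu$.

For the measurability of $\mu$, see [Z]. Let $\lambda$ be the density of the absolutely continuous part of $\Lambda$, and put
$$H(x,r)=\{\Theta\cap B(x,r)\neq\emptyset\},\qquad f_r(x)=\frac{\mathbb P(H(x,r))}{b_qr^q}.$$

After rescaling the auxiliary measure, the hypothesis of [ACV, Theorem 4] reads as follows.

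**(A)** For each compact $W$ there is an integrable random variable $Y$ such that, almost surely, some Borel measure $\eta\ll\mathcal H^n$ satisfies
$$\eta(\mathbb R^d)\le Y,\qquad \eta(B(y,s))\ge s^n\quad(y\in\Theta\cap W,\ 0<s<1).\tag{1}$$

The conclusion of that theorem is:

**(W)** $\int_Af_r\,dx\to\Lambda(A)$ for every bounded Borel set $A$ with $\Lambda(\partial A)=0$. Equivalently, $f_r\,dx\to\Lambda$ vaguely.

Remark 8 of [ACV] asks whether $f_r\to\lambda$ a.e. when $\Lambda$ is absolutely continuous. It notes that the stationary case and the case $n=0$ are easy. The best later results known to me are the following.

* Villa proved a.e. convergence for inhomogeneous Boolean models [V10], and then for germ–grain models [V14]. The latter result has three assumptions: (A1), a lower density bound on the grains; (A2), continuity and local bounds for the density of the intensity measure; and (A3), similar conditions on a density of the second factorial moment measure.
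* The same papers treat Matheron's problem [M, p. 50] on the existence of the specific area, for classes of Boolean models and of one-grain random sets. Estimators based on $f_r$ are studied in [V10, V14, CCV].
* For deterministic sets, the standard sufficient conditions for the Minkowski content to equal $\mathcal H^n$ are [Fe, 3.2.39] and [AFP, Theorem 2.104]. Fryš [Fr] extended them to convex structuring elements. He also showed that the resulting formula holds for all full-dimensional convex bodies once it holds for one.

## 2. New results

Fix any $\theta\in(0,b_n)$. Define the event of a *thin hit*, and its normalized probability, by
$$H_*(x,r)=H(x,r)\cap\{\mu(B(x,3r))<\theta r^n\},\qquad t_r(x)=\frac{\mathbb P(H_*(x,r))}{b_qr^q}.$$
Put $\bar t(x)=\limsup_r t_r(x)$. Thin hits turn out to be the only obstruction to convergence.

**Theorem 1 (exact criteria).** Under the standing assumptions alone, the following hold.

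(a) (W) holds if and only if $t_r\to0$ in $L^1_{\rm loc}$.

(b) $f_r\to\lambda$ in $L^1_{\rm loc}$ if and only if $t_r\to0$ in $L^1_{\rm loc}$ and $\Lambda$ is absolutely continuous.

(c) For a.e. $x$ and all $\delta\in(0,1]$,
$$\liminf_r\,(f_r(x)-t_r(x))\ge\lambda(x),\qquad \limsup_r f_r(x)\le(1+4\delta)^q\lambda(x)+2^d\delta^{-n}\,\bar t(x).\tag{2}$$
In particular, for a.e. $x$, $f_r(x)\to\lambda(x)$ if and only if $t_r(x)\to0$.

It follows that the criteria do not depend on $\theta$, up to a null set in (c). For deterministic $\Theta$, part (a) characterizes the closed rectifiable sets of locally finite measure whose local Minkowski content equals their Hausdorff measure.

For applications it is convenient to relax (A). Let **(A′)** be condition (A) with "$\eta\ll\mathcal H^n$" replaced by
$$\text{for every }\mathcal H^n\text{-null Borel set }N,\qquad \lim_{s\downarrow0}s^{-n}\eta(B(y,s))=\infty\ \text{ for }\eta\text{-a.e. }y\in N.\tag{3}$$
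Condition (3) is vacuous when $\eta\ll\mathcal H^n$, so (A) implies (A′).

**Theorem 2 (answer to the question in [ACV]).** Under (A), or just (A′), $t_r\to0$ both a.e. and in $L^1_{\rm loc}$. Hence (W) holds and
$$\lim_{r\downarrow0}\frac{\mathbb P(x\in\Theta_r)}{b_{d-n}r^{d-n}}=\lambda(x)\qquad\text{for a.e. }x.$$
If $\Lambda$ is absolutely continuous, then also $f_r\to\lambda$ in $L^1_{\rm loc}$. In that case $\int_Af_r\,dx\to\Lambda(A)$ uniformly over all Borel subsets $A$ of any bounded set, with no condition on $\partial A$.

Section 5 shows that this contains the a.e. convergence theorem of [V14], and that (A3) and the continuity assumption in (A2) can be deleted from it.

The criteria also control finer quantities. Let $Q(d\omega,dy)=\mathbb P(d\omega)\mu_\omega(dy)$ be the Campbell measure. Let $T(\omega,y)$ be the approximate tangent space of $\Theta(\omega)$ at $y$. Denote by $\mathcal R_y$ and $\mathbb P_y$ the conditional laws under $Q$ of $T$ and of $\Theta$, given $y$. These are the local rose of directions and the Palm distribution. For compact $K$, put
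$$\Phi_K(y)=\int\mathcal H^q(K|T^\perp)\,\mathcal R_y(dT),$$
where $K|T^\perp$ is the orthogonal projection of $K$ onto $T^\perp$.

**Theorem 3.** For a.e. $x$ at which $t_r(x)\to0$, and thus for a.e. $x$ under (A′), the following hold.

(a) For every compact convex $K$ with nonempty interior,
$$r^{-q}\,\mathbb P(\Theta\cap(x+rK)\ne\emptyset)\to\lambda(x)\Phi_K(x).$$

(b) If $\lambda(x)>0$, the law of $\Theta$ conditioned on $H(x,r)$ converges weakly to $\mathbb P_x$, for the hit-or-miss topology.

(c) Suppose that $n=d-1$ and $\Theta=\partial\Xi$ for a random closed set $\Xi$. For $j\in\{0,\frac12,1\}$, let $\Xi^{(j)}$ be the set of points where $\Xi$ has Lebesgue density $j$. Let $\lambda_j$ be the density of the absolutely continuous part of $\mathbb E[\mu|_{\Xi^{(j)}}]$. Then the specific area exists, and
$$\lim_{r\downarrow0}\frac{\mathbb P(x\in\Xi_r\setminus\Xi)}{r}=\lambda_{1/2}(x)+2\lambda_0(x).$$

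If instead $t_r\to0$ in $L^1_{\rm loc}$, the left side of (a), regarded as a density in $x$, converges vaguely to $\Phi_K\Lambda$.

The forms of these limits are familiar: see [Fr] for (a), [K] for (b) in the case of point processes, and [V09, V14] for (c). What is new is their pointwise validity for general rectifiable random sets.

**Theorem 4 (sharpness).** For all $1\le n<d$ there is a random compact set $\Theta$, contained in a fixed ball and satisfying the standing assumptions, with the following properties.

(a) $\Lambda$ has a bounded density. There is a deterministic $C$ with $|\Theta_r|\le Cr^q$ for all $r\le1$. Every realization, regarded as a deterministic set, satisfies (W).

(b) $f_r\to\lambda$ in $L^1(\mathbb R^d)$, but $\limsup_r f_r(x)=\infty$ for every $x\in[0,1)^d$.

(c) If $Z$ is uniform on $[0,1)^d$ and independent of $\Theta$, then $\Theta+Z$ satisfies $t_r\to0$ uniformly but violates (A′), and hence (A).

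The proof in [ACV] uses (A) to obtain convergence for each realization together with an integrable bound. Parts (a) and (b) show that these two facts cannot by themselves give Theorem 2. Part (c) shows that Theorem 1 covers strictly more random sets than [ACV].

## 3. Blowing up at a fixed point

Let $\mathcal M$ be the Polish space of Radon measures on $\mathbb R^d$ with the vague topology. Translations act jointly continuously on it by $\tau_zm(A)=m(A-z)$. The map $m\mapsto m(A)$ is lower semicontinuous for open $A$ and upper semicontinuous for compact $A$. Put
$$\mu_{x,r}(A)=r^{-n}\mu(x+rA),\qquad\text{so that}\qquad \mu_{x,r}=\tau_z\mu_{x+rz,r}.$$

A rectifiable set of locally finite measure has approximate tangent spaces almost everywhere [AFP, Theorem 2.83]. That is,
$$\mu_{y,r}\to\sigma_{T(\omega,y)}\quad\text{for }Q\text{-a.e. }(\omega,y),\qquad\text{where }\sigma_T=\mathcal H^n|_T.\tag{4}$$
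In particular, $r^{-n}\mu(B(y,r))\to b_n$ for $Q$-a.e. $(\omega,y)$. For $n=0$ this is trivial.

To prove Theorem 3 we carry along a *mark field*. This consists of a Polish space $\mathcal Y$ with a jointly continuous action $\tau$ of $\mathbb R^d$, and random elements $V_{x,r}$ of $\mathcal Y$, continuous in $(x,r)$, such that:

* $V_{x,r}=\tau_zV_{x+rz,r}$ for all $x,z,r$;
* for $Q$-a.e. $(\omega,y)$, the limit $V(\omega,y)=\lim_rV_{y,r}(\omega)$ exists and is fixed by $\tau_w$ for all $w\in T(\omega,y)$.

For Theorem 1, take $\mathcal Y$ to be a single point.

Let $\mathcal X=\mathcal M\times\mathcal Y$, with points $(m,v)$ and the product action. Put $\xi_{x,r}=(\mu_{x,r},V_{x,r})$ and $\xi=(\sigma_T,V)$. Continuity in $(x,r)$ makes $\xi_{x,r}(\omega)$ jointly measurable, so its limit $\xi(\omega,y)$ is measurable.

Disintegrate the image of $Q$ under $(\omega,y)\mapsto(y,\xi(\omega,y))$ as $\Lambda(dy)\pi_y(d\xi)$, with $\pi$ a Borel probability kernel. Define measures $\nu_y$ on $\mathcal X$ by
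$$\int F\,d\nu_y=\int\!\!\int_{T^\perp}F(\tau_u\xi)\,\mathcal H^q(du)\,\pi_y(d\xi).$$
Call $C\subset\mathcal X$ *nondegenerate* if there are $k\in\mathbb N$ and $a>0$ such that $m(B(0,k))\ge a$ on $C$.

**Proposition 5.** For a.e. $x$, simultaneously for all open $O\subset\mathcal X$ and all closed nondegenerate $C\subset\mathcal X$,
$$\liminf_r r^{-q}\mathbb P(\xi_{x,r}\in O)\ge\lambda(x)\nu_x(O),\qquad \limsup_r r^{-q}\mathbb P(\xi_{x,r}\in C)\le\lambda(x)\nu_x(C).\tag{5}$$
Also, for every nonnegative $\psi\in C_c(\mathbb R^d)$,
$$\begin{aligned}\liminf_r r^{-q}\int\psi(x)\,\mathbb P(\xi_{x,r}\in O)\,dx&\ge\int\psi(y)\nu_y(O)\,\Lambda(dy),\\ \limsup_r r^{-q}\int\psi(x)\,\mathbb P(\xi_{x,r}\in C)\,dx&\le\int\psi(y)\nu_y(C)\,\Lambda(dy).\end{aligned}\tag{6}$$

**Proof.** Choose continuous $\phi_k$ with $1_{B(0,k)}\le\phi_k\le1_{B(0,k+1)}$, and write $m(\phi_k)=\int\phi_k\,dm$. Fix $k$ and a bounded continuous $F$ on $\mathcal X$. Put
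$$I_r(x)=r^{-q}\,\mathbb E\big[\mu_{x,r}(\phi_k)F(\xi_{x,r})\big].$$
The weight $\mu_{x,r}(\phi_k)$ lets us move the centre of the blow-up to a point of $\Theta$:
$$I_r(x)=r^{-d}\int\phi_k\Big(\frac{y-x}r\Big)F\big(\tau_{(y-x)/r}\,\xi_{y,r}(\omega)\big)\,Q(d\omega,dy).\tag{7}$$
Define
$$g_y(z)=\phi_k(z)\int F(\tau_z\xi)\,\pi_y(d\xi).$$
Split $z=u+w$ with $u\in T^\perp$ and $w\in T$. Since $\tau_w\xi=\xi$, Fubini's theorem gives
$$\int g_y(z)\,dz=\int m(\phi_k)F(m,v)\,d\nu_y\tag{8}$$
for $\Lambda$-a.e. $y$. In particular (8) holds for a.e. $y$ with $\lambda(y)>0$.

*Step 1: replacing $\xi_{y,r}$ by its limit.* We use a decreasing envelope, as in Hunt's lemma in martingale theory. Let
$$e_j(\omega,y)=\sup_{r<1/j}\ \sup_{|z|\le k+1}\big|F(\tau_z\xi_{y,r})-F(\tau_z\xi)\big|.$$
These functions are uniformly bounded. They are measurable because the suprema can be taken over countable dense sets. By joint continuity of the action and compactness of $B(0,k+1)$, we have $e_j\downarrow0$ $Q$-a.e.

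Let $\Lambda_j(A)=\int_{\Omega\times A}e_j\,dQ$, and let $\beta_j$ be the density of its absolutely continuous part. The $\beta_j$ decrease, and $\int_W\beta_j\le\Lambda_j(W)\to0$ for compact $W$. Hence $\beta_j\downarrow0$ a.e.

Replacing $\xi_{y,r}$ by $\xi$ in (7) produces
$$J_r(x)=r^{-d}\int g_y\Big(\frac{y-x}r\Big)\Lambda(dy).$$
For $r<1/j$ we have $|I_r(x)-J_r(x)|\le r^{-d}\Lambda_j(B(x,(k+1)r))$. By differentiation of measures, the right side tends to $b_d(k+1)^d\beta_j(x)$ for a.e. $x$. Letting $j\to\infty$ shows that $I_r-J_r\to0$ a.e.

*Step 2: the limit of $J_r$.* For a.e. $x$,
$$\big|\Lambda-\lambda(x)\,dy\big|(B(x,s))=o(s^d),\qquad\int_{B(x,s)}\|g_y-g_x\|_\infty\,dy=o(s^d)\qquad(s\downarrow0).$$
The first statement is the differentiation theorem for measures. For the second, apply Lebesgue's theorem to $y\mapsto\|g_y-h\|_\infty$ for each $h$ in a countable dense subset of $C(B(0,k+1))$.

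The $g_y$ are uniformly bounded and supported in $B(0,k+1)$. It follows that $J_r(x)\to\lambda(x)\int g_x(z)\,dz$. With Step 1 and (8), this gives
$$I_r(x)\to\lambda(x)\int m(\phi_k)F\,d\nu_x\qquad\text{for a.e. }x.\tag{9}$$

*Step 3: the integrated limit.* By (7), dominated convergence and (8),
$$\int\psi I_r\,dx=\iint\psi(y-rz)\phi_k(z)F(\tau_z\xi_{y,r})\,dz\,dQ\ \longrightarrow\ \int\psi(y)\int m(\phi_k)F\,d\nu_y\,\Lambda(dy).\tag{10}$$

*Step 4: removing the weight.* Weak convergence of finite measures on a Polish space is determined by countably many bounded continuous functions. So (9) gives a single null set outside which, for all $k$,
$$m(\phi_k)\cdot r^{-q}\,\mathbb P(\xi_{x,r}\in\cdot)\ \longrightarrow\ m(\phi_k)\cdot\lambda(x)\nu_x\qquad\text{weakly}.$$
Apply the portmanteau theorem to the bounded lower semicontinuous function $1_O/\max\{m(\phi_k),1/k\}$. We obtain
$$\liminf_r r^{-q}\mathbb P(\xi_{x,r}\in O)\ge\lambda(x)\int_O\min\{1,k\,m(\phi_k)\}\,d\nu_x.$$
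Since $m\ne0$ for $\nu_x$-a.e. $(m,v)$, letting $k\to\infty$ proves the first part of (5).

For the second part, take $k$ and $a$ as in the definition of nondegeneracy. Use the bounded upper semicontinuous function $1_C/\max\{m(\phi_k),a\}$, whose product with $m(\phi_k)$ is $1_C$.

The same two test functions turn (10) into (6). ∎

## 4. Proof of Theorem 1

### Lower bounds

The set
$$O=\{m:\ m(U(0,1))>0,\ m(U(0,3))>\theta\}$$
is open. For $u\in T^\perp$, we have $\tau_u\sigma_T\in O$ exactly when $|u|<1$, because $\theta<b_n$. Thus $\nu_y(O)=b_q$. Moreover,
$$\{\mu_{x,r}\in O\}\subset H(x,r)\setminus H_*(x,r).$$
So (5) gives the first inequality in (2), and (6) gives
$$\liminf_r\int\psi\,(f_r-t_r)\,dx\ge\int\psi\,d\Lambda\qquad(0\le\psi\in C_c(\mathbb R^d)).\tag{11}$$

### Upper bounds

We treat general compact test sets, for later use.

**Lemma 6.** For a.e. $x$, simultaneously for all $R>1$, all compact $K\subset B(0,R-1)$ and all $\delta\in(0,1]$,
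$$\limsup_r r^{-q}\mathbb P(\Theta\cap(x+rK)\neq\emptyset)\le\lambda(x)\Phi_{K_{4\delta}}(x)+b_qR^d\delta^{-n}\,\bar t(x).\tag{12}$$
If $t_r\to0$ in $L^1_{\rm loc}$, then for all compact $K$ and $0\le\psi\in C_c(\mathbb R^d)$,
$$\limsup_r r^{-q}\int\psi(x)\,\mathbb P(\Theta\cap(x+rK)\neq\emptyset)\,dx\le\int\psi\,\Phi_K\,d\Lambda.\tag{13}$$

**Proof.** The set $C=\{m:m(K_{4\delta})\ge\theta\delta^n\}$ is closed and nondegenerate, and $\nu_y(C)\le\Phi_{K_{4\delta}}(y)$. By Proposition 5, it remains to bound the probability of
$$D(x,r)=\{\Theta\cap(x+rK)\ne\emptyset,\ \mu_{x,r}\notin C\}.$$

Put $s=\delta r$. On $D(x,r)$ there is a point $y\in\Theta\cap(x+rK)$, and it satisfies $\mu(B(y,4s))<\theta s^n$. Hence $H_*(w,s)$ occurs for every $w$ in the ball $B(y,s)$, which lies in $B(x,Rr)$. For any Borel set $E$ it follows that
$$\big(b_ds^d-|B(x,Rr)\setminus E|\big)\,1_{D(x,r)}\le\int_{E\cap B(x,Rr)}1_{H_*(w,s)}\,dw.$$
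Taking expectations,
$$\big(b_ds^d-|B(x,Rr)\setminus E|\big)\,\mathbb P(D(x,r))\le b_qs^q\int_{E\cap B(x,Rr)}t_s(w)\,dw.\tag{14}$$

For rational $a>0$ and $j\in\mathbb N$, let
$$E_{a,j}=\{w:\ t_s(w)\le a\text{ for all }s<1/j\}.$$
These sets are Borel. Indeed, a thin hit at radius $s$ remains one at all slightly larger radii. By Fatou's lemma $t_s(w)\le\liminf_{s'\downarrow s}t_{s'}(w)$, so rational $s$ suffice in the definition.

Almost every $x$ is a density point of each $E_{a,j}$ that contains it. Take such an $x$ and a rational $a>\bar t(x)$; if $\bar t(x)=\infty$ there is nothing to prove. Then $x\in E_{a,j}$ for some $j$, and (14) with $E=E_{a,j}$ gives
$$\limsup_r r^{-q}\mathbb P(D(x,r))\le b_qR^d\delta^{-n}a.$$
Letting $a\downarrow\bar t(x)$ proves (12).

For (13), take $E=\mathbb R^d$ in (14) and integrate over $W=\operatorname{supp}\psi$:
$$r^{-q}\int_W\mathbb P(D(x,r))\,dx\le b_qR^d\delta^{-n}\int_{W_{Rr}}t_{\delta r}\,dw\longrightarrow0.$$
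With (6), this proves (13) with $\Phi_{K_{4\delta}}$ in place of $\Phi_K$. Finally, $\Phi_{K_{4\delta}}\downarrow\Phi_K$ as $\delta\downarrow0$, because $K$ is compact. ∎

### Conclusion

(c) Take $K=B(0,1)$ and $R=2$ in (12). Since $\Phi_{K_{4\delta}}=b_q(1+4\delta)^q$, this is the second inequality in (2). If $t_r(x)\to0$, then (2) with $\delta\downarrow0$ gives $f_r(x)\to\lambda(x)$. If $f_r(x)\to\lambda(x)<\infty$, the first inequality in (2) forces $t_r(x)\to0$.

(a) If (W) holds, (11) forces $\int\psi t_r\,dx\to0$ for every $0\le\psi\in C_c(\mathbb R^d)$. Conversely, if $t_r\to0$ in $L^1_{\rm loc}$, then (11) and (13) with $K=B(0,1)$ give (W).

(b) Suppose that $\Lambda=\lambda\,dx$ and $t_r\to0$ in $L^1_{\rm loc}$. Let $W$ be a ball. By (a), $\int_W(f_r-\lambda)\to0$. By (2) and dominated convergence, $\int_W(\lambda-f_r)^+\to0$. As in Scheffé's lemma,
$$\int_W|f_r-\lambda|=\int_W(f_r-\lambda)+2\int_W(\lambda-f_r)^+\to0.$$
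Conversely, if $f_r\to\lambda$ in $L^1_{\rm loc}$, then (11) gives $\lambda\,dx\ge\Lambda$. So $\Lambda=\lambda\,dx$ and (W) holds, and (a) applies. ∎

## 5. Proof of Theorem 2, and applications

The proof is a multiscale version of the packing arguments in [AFP, Theorem 2.104] and [ACV, Lemma 7]. It does not require $\eta$ to depend measurably on $\omega$.

Fix a compact set $W$ and apply (A′) to its neighbourhood $W_1$. For $\delta<1$, a *$\delta$-packing* is a finite family $(x_i,r_i)$ with $x_i\in W$ and $0<r_i\le\delta$, such that the balls $B(x_i,3r_i)$ are disjoint.

*Step 1: a bound for each realization.* Let
$$\Pi_\delta(\omega)=\sup\sum_ir_i^n\,1_{H_*(x_i,r_i)}(\omega),$$
with the supremum over all $\delta$-packings. We claim that, almost surely,
$$\Pi_\delta\le Y\qquad\text{and}\qquad\Pi_\delta\to0\ \text{ as }\delta\downarrow0.\tag{15}$$

Fix $\omega$ for which $\eta$ exists, $Y<\infty$, and (4) holds $\mu$-a.e. If $x\in W$, $r<1$ and $H(x,r)$ occurs, then (1) gives $r^n\le\eta(B(x,3r))$. Summing over a packing gives $\Pi_\delta\le Y$.

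Now fix $M>0$ and define
$$G_\delta=\{y\in\Theta:\ \mu(B(y,s))\ge\theta s^n\text{ for all }0<s\le\delta\},$$
$$L_\delta=\{y\in\Theta:\ \eta(B(y,s))\ge Ms^n\text{ for all }0<s\le\delta\}.$$
These sets are closed and increase as $\delta\downarrow0$. By (4), the Borel set $N=\Theta\setminus\bigcup_\delta G_\delta$ is $\mathcal H^n$-null. By (3), $\eta(N\setminus\bigcup_\delta L_\delta)=0$. Since $\Theta$ is closed, the sets
$$P_\delta=\Theta_\delta\setminus(G_\delta\cup L_\delta)$$
decrease to $N\setminus\bigcup_\delta L_\delta$. Therefore $\eta(P_\delta)\to0$.

Suppose that $H_*(x,r)$ occurs, with $x\in W$ and $r\le\delta$. The ball $B(x,2r)$ misses $G_\delta$, since otherwise $\mu(B(x,3r))\ge\theta r^n$. There are two cases.

* If $B(x,2r)$ meets $L_\delta$, then $r^n\le M^{-1}\eta(B(x,3r))$.
* Otherwise, pick $y\in\Theta\cap B(x,r)$. Then $B(y,r)\subset P_\delta$, so (1) gives $r^n\le\eta(P_\delta\cap B(x,3r))$.

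Summing over a packing gives $\Pi_\delta\le Y/M+\eta(P_\delta)$. Letting $\delta\downarrow0$ and then $M\to\infty$ proves (15).

*Step 2: taking expectations.* Let
$$\varepsilon(\delta)=\sup\sum_ir_i^d\,t_{r_i}(x_i),$$
again over all $\delta$-packings. Take any deterministic sequence of $\delta_j$-packings with $\delta_j\to0$. The corresponding sums $\sum_ir_i^n1_{H_*(x_i,r_i)}$ are random variables. By (15) they are bounded by $Y$ and tend to $0$ almost surely. Their expectations, which equal $b_q\sum_ir_i^dt_{r_i}(x_i)$, therefore tend to $0$. Hence $\varepsilon(\delta)\to0$.

*Step 3: convergence a.e.* Let $a>0$. Each $x\in W$ with $\bar t(x)>a$ has a radius $r_x\le\delta$ with $t_{r_x}(x)>a$. By the $5r$-covering lemma, there is a countable disjoint family $B(x_i,3r_{x_i})$ such that the balls $B(x_i,15r_{x_i})$ cover all these points. Thus
$$|\{x\in W:\bar t(x)>a\}|\le15^db_d\sum_ir_{x_i}^d\le15^db_d\,\varepsilon(\delta)/a.$$
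Letting $\delta\downarrow0$ shows that $\bar t=0$ a.e. on $W$.

*Step 4: convergence in $L^1$.* For each $x$, the points of $W\cap(x+7r\mathbb Z^d)$, all with radius $r$, form an $r$-packing. So
$$\int_Wt_r\,dx=\int_{[0,7r)^d}\sum_{z\in\mathbb Z^d}(1_Wt_r)(x+7rz)\,dx\le7^d\varepsilon(r)\to0.$$

The remaining assertions follow from Theorem 1. ∎

**Germ–grain models.** In [V14], $\Theta=\bigcup_i(x_i+Z(s_i))$ with $0\in Z(s)$, and the marked point process has intensity $\alpha(x,s)\,dx\,\kappa(ds)$. Assumption (A1) supplies $\gamma>0$ and closed sets $\tilde Z(s)\supset Z(s)$ with
$$\mathcal H^n(\tilde Z(s)\cap B(y,r))\ge\gamma r^n\qquad(y\in Z(s),\ 0<r<1).$$
The bound in (A2) says that, for each compact $W$, we have $\alpha(\cdot,s)\le a_W(s)$ on $W_{\operatorname{diam}Z(s)}$, where $\int a_W(s)\,\mathcal H^n(\tilde Z(s))\,\kappa(ds)<\infty$.

Let
$$\eta=\gamma^{-1}\sum_i\mathcal H^n|_{(x_i+\tilde Z(s_i))\cap W_1},$$
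with the sum over the grains that meet $W$. Then $\eta\ll\mathcal H^n$, and the lower bound in (1) holds. Campbell's formula and Fubini's theorem give
$$\mathbb E\,\eta(\mathbb R^d)\le\gamma^{-1}|W_1|\int a_W(s)\,\mathcal H^n(\tilde Z(s))\,\kappa(ds)<\infty.$$
So (A) holds. Neither (A3) nor any continuity of $\alpha$ was used.

**Arbitrary Lipschitz pieces.** Let $n\ge1$. Suppose that, for each compact $W$, the set $\Theta\cap W$ is almost surely covered by images of $L_i$-Lipschitz maps $g_i:[0,1]^n\to\mathbb R^d$. Suppose also that $L_i\ge1$ and that $\sum_iL_i^n$ is bounded by an integrable random variable. Then (A′) holds, with no assumption of injectivity or independence.

To see this, let $\eta_i$ be the image of Lebesgue measure on $[0,1]^n$ under $g_i$, and put $\eta=n^{n/2}\sum_iL_i^n\eta_i$ (compare [ACoV, Remark 1]). For $s<1$, the set $g_i^{-1}(B(g_i(a),s))$ contains a cube of side $s/(L_i\sqrt n)$. This gives (1).

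If $\mathcal H^n(N)=0$, the area formula shows that $Dg_i(a)$ exists and is not injective for a.e. $a\in g_i^{-1}(N)$. At every such interior point, Fatou's lemma gives
$$\liminf_{s\downarrow0}s^{-n}\eta_i(B(g_i(a),s))\ge\mathcal H^n\{h\in\mathbb R^n:|Dg_i(a)h|<1\}=\infty.$$
This gives (3).

**Estimation.** Let $\Theta^1,\dots,\Theta^N$ be independent copies of $\Theta$. The estimator of [V10] is
$$\hat\lambda_N(x)=\frac{\#\{i\le N:\ \Theta^i\cap B(x,r)\ne\emptyset\}}{Nb_qr^q}.$$
It has mean $f_r(x)$ and variance at most $f_r(x)/(Nb_qr^q)$. Assume (A′), and let $r=r_N\to0$ with $Nr_N^q\to\infty$. By Theorem 2, $\hat\lambda_N(x)\to\lambda(x)$ in mean square for a.e. $x$. If $\Lambda$ is absolutely continuous, then for compact $W$ also
$$\mathbb E\int_W|\hat\lambda_N-\lambda|\le\int_W|f_r-\lambda|+\Big(\frac{|W|\int_Wf_r}{Nb_qr^q}\Big)^{1/2}\to0.$$

## 6. Proof of Theorem 3

(a) The upper bounds are (12), with $\delta\downarrow0$, and (13). For the lower bounds, apply (5) and (6) to $O=\{m:m(\operatorname{int}K)>0\}$. The projection of $\operatorname{int}K$ is the relative interior of $K|T^\perp$, so $\nu_y(O)=\Phi_K(y)$. This proves (a) and the last assertion of the theorem.

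(b) Let $\mathcal Y$ be the compact metrizable space of closed subsets of $\mathbb R^d$, with the trivial action, and let $V_{x,r}=\Theta$. For open $G\subset\mathcal Y$, apply (5) to $\{m:m(U(0,1))>0\}\times G$. This gives
$$\liminf_r r^{-q}\,\mathbb P(H(x,r)\cap\{\Theta\in G\})\ge b_q\lambda(x)\mathbb P_x(G).$$
Divide by $r^{-q}\mathbb P(H(x,r))\to b_q\lambda(x)$ and use the portmanteau theorem.

(c) Let $\mathcal Y=L^1_{\rm loc}(\mathbb R^d)$, with $\tau_zv=v(\cdot-z)$, and let $V_{x,r}(z)=1_\Xi(x+rz)$.

Since $\mathcal H^{d-1}|_{\partial\Xi}$ is locally finite, $\Xi$ has locally finite perimeter [Fe, 4.5.11]. We use the theorems of De Giorgi and Federer [AFP, Theorems 3.59 and 3.61]. They say that, for $\mathcal H^{d-1}$-a.e. $y$, $V_{y,r}$ converges to $0$, to $1$, or to the indicator of a half-space. In the last case the half-space is bounded by the approximate tangent space of the reduced boundary. The reduced boundary lies in $\Theta$, so this tangent space equals $T(\omega,y)$ almost everywhere.

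Thus $V_{x,r}$ is a mark field. The three cases correspond to $y\in\Xi^{(0)}$, $y\in\Xi^{(1)}$ and $y\in\Xi^{(1/2)}$. For a.e. $x$, their weights under $\lambda(x)\pi_x$ are $\lambda_0(x)$, $\lambda_1(x)$ and $\lambda_{1/2}(x)$, and these add up to $\lambda(x)$.

Fix $\delta\in(0,1)$. Let $O^-$ be the open set of pairs $(m,v)$ such that $m(U(0,1))>0$ and the mean of $v$ over $B(0,\delta)$ is less than $\frac12$. Define $O^+$ in the same way with "greater than". The set $\{u\in T^\perp:\tau_u\xi\in O^-\}$ has length $2$, $0$ and $1$ in the three cases. The computation for $O^+$ is symmetric. Hence
$$\lambda(x)\nu_x(O^-)=2\lambda_0(x)+\lambda_{1/2}(x),\qquad\lambda(x)\nu_x(O^+)=2\lambda_1(x)+\lambda_{1/2}(x).$$

Outside the event $H(x,\delta r)$, the function $1_\Xi$ is constant on $B(x,\delta r)$. Therefore
$$\mathbb P(H(x,r)\cap\{x\notin\Xi\})\ge\mathbb P(\xi_{x,r}\in O^-)-\mathbb P(H(x,\delta r)),$$
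and the same holds with $\{x\in\Xi\}$ and $O^+$. By Theorem 1(c), $r^{-1}\mathbb P(H(x,\delta r))\to2\delta\lambda(x)$. Using (5) and letting $\delta\downarrow0$, we get
$$\liminf_r r^{-1}\mathbb P(H(x,r)\cap\{x\notin\Xi\})\ge2\lambda_0(x)+\lambda_{1/2}(x),$$
$$\liminf_r r^{-1}\mathbb P(H(x,r)\cap\{x\in\Xi\})\ge2\lambda_1(x)+\lambda_{1/2}(x).$$
The two normalized probabilities add up to $2f_r(x)$. This tends to $2\lambda(x)$, which is the sum of the two right sides. So each converges to its lower bound. Finally, $H(x,r)\cap\{x\notin\Xi\}=\{x\in\Xi_r\setminus\Xi\}$. ∎

## 7. Proof of Theorem 4

Below, $c$ and $C$ denote positive constants depending only on $d$.

**Construction.** Let $X$ be uniform on $I=[0,1)^d$. For each $k\ge1$, split every half-open dyadic cube of side $2^{-k}$ in $I$ into $k^d$ congruent half-open subcubes, labelled $j=1,\dots,k^d$. Enumerate the pairs $(k,j)$ lexicographically as $(k_i,j_i)$, $i\ge1$.

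Given $X$, let $X_i$ be uniform on subcube number $j_i$ of the dyadic cube of side $2^{-k_i}$ that contains $X$. Then $X_i$ has density $k_i^d1_{I_i}$, where $I_i$ is the union of all subcubes of generation $k_i$ with label $j_i$.

Choose $r_i>0$ with $r_{i+1}\le r_i/2$, so small that
$$\rho_i:=(r_i^q/k_i)^{1/d}\qquad\text{satisfies}\qquad r_i\le\rho_i\le2^{-k_i}/k_i.$$
This is possible because $0<q<d$. Let $N_i=r_i\mathbb Z^d\cap[-\rho_i,\rho_i]^d$, so that $\#N_i\le3^dr_i^{-n}/k_i$. Choose $\epsilon_i\in(0,r_i]$ with
$$k_i^d\,(\#N_i)\,\epsilon_i^n\le2^{-i}.$$
Let $\Delta$ be the closed unit disc of $\mathbb R^n\times\{0\}$, and put
$$S_i=X_i+N_i+\epsilon_i\Delta,\qquad\Theta=\{X\}\cup\bigcup_{i\ge1}S_i.$$

Since $S_i\subset B(X,C2^{-k_i})$, the set $\Theta$ is compact and lies in a fixed ball. It is a countable union of discs and a point, so it is countably rectifiable. Since $X_i$ has density at most $k_i^d$,
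$$\Lambda\le\sum_ik_i^d\,(\#N_i)\,b_n\epsilon_i^n\,dx\le b_n\,dx.$$

**Divergence.** Let $x\in I$ and $k\ge1$. There is an index $i$ with $k_i=k$ and $x\in I_i$. The subcube containing $x$ meets $x+[-\rho_i,\rho_i]^d$ in volume at least $\rho_i^d$. Thus
$$\mathbb P\big(x-X_i\in[-\rho_i,\rho_i]^d\big)\ge k^d\rho_i^d=k^{d-1}r_i^q.$$
On this event, $\operatorname{dist}(x,S_i)\le\sqrt d\,r_i$. Hence $f_{\sqrt d\,r_i}(x)\ge c\,k^{d-1}$. Since $d\ge2$, it follows that $\limsup_rf_r(x)=\infty$.

**Volume bounds.** Let $r\le1$. If $r\le r_i$, then
$$r^{-q}|(S_i)_r|\le C(\#N_i)(\epsilon_i+r)^n\le C\big(2^{-i}+k_i^{-1}(r/r_i)^n\big).$$
If $r>r_i$, then
$$r^{-q}|(S_i)_r|\le Cr^{-q}(\rho_i+r)^d\le C\big(k_i^{-1}(r_i/r)^q+r^n\big).$$
All the $S_i$ with $2^{-k_i}\le r$ lie in $B(X,Cr)$. There are at most $(\log_2(1/r))^{d+1}$ other indices.

For $p\ge0$, put $\Theta^{(p)}=\{X\}\cup\bigcup_{i>p}S_i$. The preceding bounds give, for every realization,
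$$r^{-q}|(\Theta^{(p)})_r|\le C\big(2^{-p}+h(r)\big),\tag{16}$$
where
$$h(r)=\sum_i\frac1{k_i}\min\Big\{\frac r{r_i},\frac{r_i}r\Big\}+r^n\big(1+\log_2(1/r)\big)^{d+1}.$$
The function $h$ is bounded on $(0,1]$ and tends to $0$, because $r_{i+1}\le r_i/2$, $k_i\to\infty$ and $n\ge1$. Taking $p=0$ gives $|\Theta_r|\le Cr^q$.

**Thin hits.** Let $r\le\min_{i\le p}\epsilon_i$. Suppose that $B(x,r)$ meets $S_i$ at a point $y$, for some $i\le p$. Then $S_i$ contains an $n$-disc of radius $r$ that contains $y$. This disc lies in $B(x,3r)$, so the hit is not thin.

Thus $H_*(x,r)$ can occur only when $x\in(\Theta^{(p)})_r$. Letting $r\downarrow0$ and then $p\to\infty$ in (16) gives
$$\sup_\omega\ r^{-q}\,|\{x:\omega\in H_*(x,r)\}|\longrightarrow0.$$
So $t_r\to0$ in $L^1(\mathbb R^d)$, both for $\Theta$ and for each of its realizations. Theorem 1(a) and (b) now complete the proof of parts (a) and (b).

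**The translated set.** Realize $(\Theta,Z)$ on a product space. The thin-hit function of $\Theta+Z$ is
$$\mathbb E\,t_r(x-Z)\le\|t_r\|_{L^1},$$
which tends to $0$ uniformly in $x$.

Suppose that $\Theta+Z$ satisfied (A′), and take $W$ containing all its realizations. By Fubini's theorem there is a value $z$ of $Z$ for which $Y(\cdot,z)$ is integrable and the measure $\eta$ exists almost surely. Translating these measures by $-z$ shows that $\Theta$ satisfies (A′). Theorem 2 then gives $f_r\to\lambda\le b_n$ a.e., which contradicts the divergence proved above. ∎
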